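\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\operatorname{P}}
\newcommand{\Refl}{\operatorname{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\aff}{\operatorname{aff}}
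\newcommand{\spn}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\innp}[1]{\langle#1\rangle}

\begin{document}

\title{\sffamily On the parameter-free acceleration of randomized projection methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The randomized Kaczmarz method and the sketch-and-project method solve a consistent linear system by projecting onto random affine subspaces. Nesterov's acceleration lowers the bound on the number of projections from $\mu^{-1}\ln(1/\varepsilon)$ to $\sqrt{\nu/\mu}\,\ln(2/\varepsilon)$, but it must be given the spectral constants $\mu$ and $\nu$, which are seldom known. The adaptive momentum methods that do without these constants have lacked an accelerated guarantee.

We show that neither constant is needed. Bauschke, Ouyang and Wang observed that a circumcentered method inherits the rate of any method that steps inside its affine hull. Starting from this idea, we construct a method that stores two extra vectors, never increases the error, and reduces the mean squared error by a factor $\varepsilon$ in $\mathrm{e}\sqrt{\nu/\mu}\,\ln(2/\varepsilon)+O(1)$ projections. For a variant that is not told $\varepsilon$, the expected number of projections matches the leading term of the tuned bound within any prescribed factor larger than one. A second level of circumcenters improves on the tuned bound: as for conjugate gradients, the gap below the rest of the spectrum enters only through a logarithm when there are few small eigenvalues. We also prove that affine searches over a fixed number of recent iterates do not accelerate.
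\end{abstract}

{\small
\noindent{\bfseries 2020 Mathematics Subject Classification:} Primary 65F10, 65B99; Secondary 41A50, 68W20, 90C25.

\noindent{\bfseries Keywords:} Circumcenter, best approximation problem, randomized Kaczmarz method, sketch-and-project, Nesterov acceleration, adaptive momentum, linear convergence, outlying eigenvalues.
}

\section{Introduction}

Our standing assumption is that
\[
\boxed{\text{$\HH$ is a Euclidean space and $U\neq\HH$ is an affine subspace of $\HH$.}}
\]
Given $x_0\in\HH$, we seek the best approximation $\bar x:=\Pro_Ux_0$. The \emph{sketch-and-project method} \cite{GR}, which includes the randomized Kaczmarz method \cite{SV}, draws i.i.d.\ affine subspaces $U_k\supseteq U$ and sets $x_{k+1}:=\Pro_{U_k}x_k$. Thus $x_k-x_{k+1}=Q_k(x_k-\bar x)$, where $Q_k$ is the projector onto $(U_k-U_k)^\perp$. To cover stochastic gradient methods too, we suppose only that
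\[
\boxed{\begin{gathered}
Q,Q_0,Q_1,\ldots\text{ are i.i.d.\ self-adjoint positive semidefinite operators on $\HH$},\\
\E\norm{Q}^2<\infty,\qquad M:=\E Q,\qquad \ker M=U-U.
\end{gathered}}
\]
The $k$th \emph{query}, made at a point $x$, returns $Q_k(x-\bar x)$ and $\innp{Q_k(x-\bar x),x-\bar x}$. If $Q$ is almost surely an orthogonal projector, we speak of the \emph{projector case}; a query is then one projection. With the convention $0/0:=0$, set
\[
\norm{y}_*^2:=\innp{M^\dagger y,y}\qquad\text{and}\qquad \varphi(y):=\E\frac{\innp{Qy,y}^2}{\norm{Qy}^2}.
\]
The rates below are expressed through
\[
\boxed{\mu:=\text{the least nonzero eigenvalue of }M,\qquad
\nu:=\sup_{y\in\ran M\smallsetminus\{0\}}\frac{\E\norm{Qy}_*^2}{\varphi(y)},\qquad
\tau:=\sqrt{\nu/\mu}.}
\]
In the projector case $\varphi(y)=\innp{My,y}$, and $\mu,\nu$ are the constants of Gower, Hanzely, Richt\'arik and Stich \cite{GHRS}. To reduce the mean squared error by a factor $\varepsilon$, the plain method needs at most about $\mu^{-1}\ln(1/\varepsilon)$ projections. Nesterov's acceleration \cite{LS,LW,Tu,GHRS} lowers this to $\tau\ln(2/\varepsilon)$, provided that $\mu$ and $\nu$ are supplied. The conjugate gradient method, in contrast, is accelerated without any spectral information.

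\emph{We settle the problem of whether a randomized projection method can do the same: attain the complexity $O(\tau\ln(1/\varepsilon))$ with a fixed number of stored vectors and no knowledge of $\mu$ or $\nu$.}

Our answer consists of four results.
\begin{itemize}
\item[\textbf{R1:}] A circumcentered method with two extra vectors reduces the mean squared error by a factor $\varepsilon$ within $\lceil\mathrm{e}(\tau\ln(2/\varepsilon)+1)\rceil$ queries (Theorem~\ref{thm:fixed}). Its only input is $\varepsilon$.
\item[\textbf{R2:}] For every $\delta>0$, a variant with the same storage reduces the squared error by a factor $\varepsilon$ after at most $(1+\delta)\tau\ln(1/\varepsilon)+C_\delta\tau$ queries in expectation, for all $\varepsilon$ at once (Theorem~\ref{thm:anytime}).
\item[\textbf{R3:}] In the projector case, let $\mu=\mu_1\le\mu_2\le\cdots$ be the nonzero eigenvalues of $M$. A two-level method whose only input is a memory budget $q$ needs $O\big(q(\nu+\sqrt{\nu/\mu_{\ell+1}})\big)$ projections, for every $\ell$ with $q\ge C\big((\ell+1)\ln(5\mu_{\ell+1}/\mu_1)+\ln(1/\varepsilon)\big)$, where $C$ is an absolute constant (Theorem~\ref{thm:outliers}).
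\item[\textbf{R4:}] Affine searches with a fixed batch size and a fixed window of recent iterates need $\Omega(1/\mu)$ sampled equations on problems for which $\tau=O(1/\sqrt\mu)$ (Theorem~\ref{thm:window}).
\end{itemize}

The need to supply $\mu$ and $\nu$ is pointed out in \cite{GHRS}, where they could not be estimated for the symmetric matrix inversion scheme. They remain inputs in the recent analyses \cite{DENX,WDN}. In \cite{LW,DNRY} the parameters are estimated at run time, but by heuristics. Variable restarts \cite{FQ} remove $\mu$ from accelerated coordinate descent at the price of a logarithmic factor, and they still use a step size, that is, a bound on $\nu$. Trying a grid of guesses multiplies the cost by the size of the grid. A second line of work, going back to Gearhart and Koshy \cite{GK}, avoids all parameters by minimizing the error over an affine hull of recent iterates \cite{Rieger,ZHSX,LoW,SHX}. To our knowledge, no accelerated worst-case rate has been proved for the randomized methods of this kind, and R4 gives a reason.

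Our starting point is the comparison argument of Bauschke, Ouyang and Wang \cite{BOW21}. A circumcenter of isometric images is the projection of the unknown solution onto their affine hull. It is therefore at least as good as every rival in that hull, including a rival that cannot be computed. We use a hull that contains the auxiliary point of Nesterov's scheme for all values of its step size at once. The choice of two accumulated directions is modelled on Nemirovski's method for smooth convex minimization \cite{Nem,NZ} (see also \cite{DT}), and the potential function is that of \cite{GHRS}.

Section~\ref{sec:aux} contains the tools. The method is defined in Section~\ref{sec:cam}, and its linear convergence is proved in Section~\ref{sec:linear}. Section~\ref{sec:outliers} treats small eigenvalues, and Section~\ref{sec:window} gives the lower bound.

As for notation, $\NN=\{0,1,\ldots\}$, and $\Pro_A$ and $\Refl_A:=2\Pro_A-\Id$ are the projector and the reflector of an affine subspace $A$. The \emph{circumcenter} of a finite set is the point of its affine hull that is equidistant from its elements. We write $M^\dagger$ for the pseudoinverse, $\FF_k$ for the $\sigma$-algebra generated by $Q_0,\ldots,Q_{k-1}$, and $\E_k:=\E[\,\cdot\mid\FF_k]$. Relations between random variables hold almost surely, and arithmetic is exact.

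\section{Auxiliary results}\label{sec:aux}

\subsection*{Circumcenters}

\begin{fact}\label{fact:cc} {\rm\cite[Theorem~3.3]{BOW20}, \cite[Section~4]{BOW21}}
Let $T_1,\ldots,T_m$ be isometries of $\HH$ with a common fixed point $z$, and let $x\in\HH$. Then the circumcenter of $\{T_1x,\ldots,T_mx\}$ exists and equals $\Pro_{\aff\{T_1x,\ldots,T_mx\}}z$.
\end{fact}

\begin{lemma}\label{lem:step}
Let $x,g\in\HH$, and let $V$ be a linear subspace with $x-\bar x\perp V$. Set
\[
r:=\innp{g,x-\bar x},\qquad h:=g-\Pro_Vg,\qquad x^+=\mathcal C(x,V,g):=x-\frac{r}{\norm h^2}\,h.
\]
Then:
\begin{enumerate}
\item $x^+=\Pro_{x+V+\RR g}\,\bar x$. In particular, $x-x^+\in V+\RR g$ and $x^+-\bar x\perp V+\RR g$.
\item $\norm{x-\bar x}^2-\norm{x^+-\bar x}^2=\norm{x-x^+}^2\ge r^2/\norm g^2$.
\item If $r\ne0$, then $x^+$ is the circumcenter of $\{x,\Refl_Ax,\Refl_B\Refl_Ax\}$, where $A:=\{z\mid\innp{g,x-z}=r\}$ and $B:=x+V^\perp$.
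\end{enumerate}
\end{lemma}

\begin{proof}
(i): Put $y:=x-\bar x$. Since $y\perp V$, we have $r=\innp{h,y}$. Hence $x^+-\bar x=y-\Pro_{\RR h}y=y-\Pro_{V+\RR g}y$.

(ii): Use (i), the Pythagorean theorem and $\norm h\le\norm g$.

(iii): With $t:=r/\norm g^2\neq0$, the two reflected points are $x-2tg$ and $x-2t(h-\Pro_Vg)$. Their midpoint is $x-2th$. So the affine hull of the three points contains $x^+$ and lies in $x+V+\RR g$. By (i), $x^+$ is the projection of $\bar x$ onto this hull. As $\bar x\in A\cap B$, Fact~\ref{fact:cc} applies.
\end{proof}

Thus $\mathcal C$ is a step of the circumcentered Douglas--Rachford method \cite{BBS}. It involves $\bar x$ only through the number $r$.

\subsection*{The constants $\mu$ and $\nu$}

\begin{lemma}\label{lem:const}
The following hold:
\begin{enumerate}
\item $\ran Q\subseteq\ran M$, and $(\forall y\in\HH)$ $\mu\norm y_*^2\le\norm y^2$.
\item If $\E Q^2\preceq\alpha M$ and $\E[QM^\dagger Q]\preceq\beta M$, then $\nu\le\alpha\beta$.
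\item $1\le\tau<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $y\in\ker M$, the nonnegative variable $\innp{Qy,y}$ has mean zero. Taking a basis of $\ker M$, we get $\ker M\subseteq\ker Q$. The inequality holds because $\norm{M^\dagger}=1/\mu$.

(ii): By Cauchy--Schwarz, $\innp{My,y}^2\le\varphi(y)\,\E\norm{Qy}^2\le\alpha\varphi(y)\innp{My,y}$. Hence $\E\norm{Qy}_*^2\le\beta\innp{My,y}\le\alpha\beta\varphi(y)$.

(iii): By (i), we may take $\alpha=\E\norm Q^2/\mu$ and $\beta=\alpha/\mu$ in (ii), so $\nu<\infty$. For $y\in\ran M$, Jensen's inequality gives $\nu\norm y^2\ge\nu\varphi(y)\ge\E\norm{Qy}_*^2\ge\norm{My}_*^2\ge\mu\norm y^2$.
\end{proof}

The tuned method with which we compare is the following.

\begin{fact}\label{fact:tuned} {\rm\cite[Section~3]{GHRS}}
In the projector case, $1\le\nu\le1/\mu$. Moreover, set $\gamma:=1/\sqrt{\mu\nu}$, $u_0:=v_0:=x_0$, and
\[
x_k:=\frac{\tau u_k+v_k}{\tau+1},\quad g_k:=Q_k(x_k-\bar x),\quad u_{k+1}:=x_k-g_k,\quad
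v_{k+1}:=\Big(1-\frac1\tau\Big)v_k+\frac1\tau x_k-\gamma g_k.
\]
Then $(\forall k\in\NN)$ $\E\norm{u_k-\bar x}^2\le2(1-1/\tau)^k\norm{x_0-\bar x}^2$.
\end{fact}

\subsection*{Sequences with orthogonal increments}

The next lemma is used in Section~\ref{sec:outliers}. It replaces the polynomial arguments of Krylov theory, which are not available for random steps.

\begin{lemma}\label{lem:increments}
Let $S$ be a linear subspace of dimension $\ell$, and let $\chi\ge1$. Let $y_0,\ldots,y_J\in\HH$, and write $D_j:=\norm{y_j}^2$ and $\delta_j:=D_j-D_{j+1}$. Suppose that $\innp{y_i,y_j}=D_j$ whenever $i\le j$, and that
\[
(\forall j<J)\qquad 4\delta_j\ge\max\big\{\norm{\Pro_{S^\perp}y_j}^2,\ D_j/\chi\big\}.
\]
Then $D_J\le(5\chi)^{4\ell+2}(32/33)^JD_0$.
\end{lemma}

\begin{proof}
We may assume that $J\ge1$ and $D_J>0$, so every $\delta_j$ is positive. For $i<j\le i'<j'$, the hypothesis gives $\norm{y_i-y_j}^2=D_i-D_j$ and $y_i-y_j\perp y_{i'}-y_{j'}$. Call a pair $i<j$ with $j<J$ \emph{slow} if $D_i-D_j\ge16(\delta_i+\delta_j)$. For a slow pair, $v:=y_i-y_j$ is nonzero and satisfies $\norm{\Pro_{S^\perp}v}^2\le8(\delta_i+\delta_j)\le\norm v^2/2$, whence
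\begin{equation}\label{eq:slow}
\norm{\Pro_Sv}^2\ge\norm v^2/2.
\end{equation}

Put $a_0:=0$. Given $a_t<J$, let $a_{t+1}$ be the least $j$ such that $(i,j)$ is slow for some $i\ge a_t$. If there is none, set $a_{t+1}:=J$ and stop. The slow pairs so found yield mutually orthogonal vectors obeying \eqref{eq:slow}. Since $\Pro_S$ has trace $\ell$, there are at most $2\ell$ of them. Hence $\{0,\ldots,J-1\}$ splits into at most $2\ell+1$ intervals, none of which contains a slow pair.

Let $\{a,\ldots,b\}$ be such an interval, let $m$ minimize $\delta_j$ on it, and put $c:=32/33$. For $a\le i<m$ we have $D_i-D_{m+1}\le16(\delta_i+\delta_m)+\delta_m\le33\delta_i$, and so $D_{i+1}-D_{m+1}\le c(D_i-D_{m+1})$. For $m<j\le b$ we have $D_m-D_j\le32\delta_j$, and so $D_m-D_j\le c(D_m-D_{j+1})$. Iterating these two inequalities gives
\[
\delta_m\le c^{m-a}D_a\qquad\text{and}\qquad\delta_m\le c^{b-m}D_m.
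\]
Multiply them and use $\delta_m\ge D_m/(4\chi)$ to obtain
\[
D_{b+1}\le D_m\le16\chi^2c^{b-a}D_a\le(5\chi)^2c^{b+1-a}D_a.
\]
Chaining this estimate over the intervals proves the lemma.
\end{proof}

\section{Circumcentered averaging methods}\label{sec:cam}

\begin{definition}\label{def:cam}
For $k\in\NN$, let $\theta_k\in[0,1]$ be $\FF_k$-measurable. The \emph{circumcentered averaging method} (CAM) with \emph{forgetting rates} $(\theta_k)_{k\in\NN}$ starts from $x_0$ and $p_0:=s_0:=0$, and iterates
\[
\boxed{\begin{aligned}
g_k&:=Q_k(x_k-\bar x), & x_{k+1}&:=\mathcal C\big(x_k,\spn\{p_k,s_k\},g_k\big),\\
p_{k+1}&:=(1-\theta_k)p_k+x_k-x_{k+1},\quad & s_{k+1}&:=(1-\theta_k)s_k+g_k.
\end{aligned}}
\]
\end{definition}

A step uses one query, a linear system of order two, and a fixed number of vector operations. From now on,
\[
\boxed{V_k:=\spn\{p_k,s_k\},\qquad y_k:=x_k-\bar x,\qquad\Delta_k:=\norm{y_k}^2.}
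\]

\begin{proposition}\label{prop:basic}
The CAM is well defined, and the following hold for every $k\in\NN$:
\begin{enumerate}
\item $y_k\perp V_k$, and $y_k,p_k,s_k\in\ran M$.
\item $\Delta_k-\Delta_{k+1}=\norm{x_k-x_{k+1}}^2$. In the projector case, this is at least $\norm{g_k}^2$.
\item $\E_k\Delta_{k+1}\le\Delta_k-\varphi(y_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): This holds for $k=0$ since $y_0\in(U-U)^\perp=\ran M$. If it holds for $k$, then Lemma~\ref{lem:step}(i) shows that $x_k-x_{k+1}$, $p_{k+1}$ and $s_{k+1}$ lie in $V_k+\RR g_k$. This subspace is orthogonal to $y_{k+1}$, and it is contained in $\ran M$ by Lemma~\ref{lem:const}(i).

(ii), (iii): Apply Lemma~\ref{lem:step}(ii).
\end{proof}

By (ii), the differences $\Delta_i-\Delta_j$ can be computed although $\Delta_k$ cannot. By (iii), in the projector case every CAM keeps the rate $1-\mu$ of the plain method.

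Now let $\gamma:=1/\sqrt{\mu\nu}$ and define
\[
v_k:=x_k+p_k-\gamma s_k,\qquad\Phi_k:=\tfrac12\big(\mu\norm{v_k-\bar x}_*^2+\Delta_k\big).
\]
Each $\Phi_k$ is integrable, because $\Delta_k\le\Delta_0$ and $\E\norm Q^2<\infty$. Definition~\ref{def:cam} gives
\begin{equation}\label{eq:v}
v_{k+1}=(1-\theta_k)v_k+\theta_kx_k-\gamma g_k,
\end{equation}
which is the recursion of Fact~\ref{fact:tuned}. The method cannot compute $v_k$. It suffices that $v_k$ lies in the hull $x_k+V_k$, in which $x_k$ is the point nearest to $\bar x$.

\begin{lemma}\label{lem:key}
We have $\Phi_0\le\Delta_0$ and, for every $k\in\NN$, $\Delta_k\le2\Phi_k$ and
\begin{equation}\label{eq:key}
\E_k\Phi_{k+1}\le(1-\theta_k)\Phi_k+\Big(\theta_k-\frac1\tau\Big)\Delta_k.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:const}(i), and the second from the definition of $\Phi_k$. Put $z:=(1-\theta_k)(v_k-\bar x)+\theta_ky_k$. Then $z$ is $\FF_k$-measurable and $z-y_k\in V_k$. Hence, by Proposition~\ref{prop:basic}(i),
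\[
\E_k\innp{z,M^\dagger g_k}=\innp{z,M^\dagger My_k}=\innp{z,y_k}=\Delta_k.
\]
By \eqref{eq:v}, $v_{k+1}-\bar x=z-\gamma g_k$. Using $\mu\gamma=1/\tau$, $\mu\gamma^2\nu=1$, and then convexity, we get
\begin{align*}
\mu\,\E_k\norm{v_{k+1}-\bar x}_*^2&\le\mu\norm z_*^2-\frac2\tau\Delta_k+\varphi(y_k)\\
&\le(1-\theta_k)\mu\norm{v_k-\bar x}_*^2+\Big(\theta_k-\frac2\tau\Big)\Delta_k+\varphi(y_k).
\end{align*}
Add Proposition~\ref{prop:basic}(iii) and divide by two.
\end{proof}

\begin{corollary}\label{cor:segment}
Let $k\in\NN$ and $n\ge1$. Suppose that $\theta_k=1$ and that $\theta_i=\vartheta$ for $k<i<k+n$, where $\vartheta\in[0,1]$ is $\FF_k$-measurable.
\begin{enumerate}
\item On the event $\{\vartheta\le1/\tau\}$, we have $\E_k\Delta_{k+n}\le2(1-\vartheta)^n\Delta_k$.
\item If $\vartheta=0$, then $\E_k\Delta_{k+n}\le(\tau/n)\Delta_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:key}, $\E_k\Phi_{k+1}\le(1-1/\tau)\Delta_k$. In case (i), each further step contracts the conditional mean of $\Phi$ by the factor $1-\vartheta$. In case (ii), summing \eqref{eq:key} gives $0\le\E_k\Phi_{k+n}\le\Delta_k-\tau^{-1}\sum_{i=0}^{n-1}\E_k\Delta_{k+i}$, and $\Delta_{k+i}\ge\Delta_{k+n}$.
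\end{proof}

\section{Linear convergence of circumcentered averaging methods}\label{sec:linear}

The circumcenter has removed the step size $\gamma$. What remains is to choose forgetting rates close to the unknown number $1/\tau$. A wrong choice wastes time, but it never increases the error.

\subsection*{Convergence of CAMs with a prescribed accuracy}

We tie the forgetting rates to the target accuracy, as Aujol, Dossal and Rondepierre \cite{ADR} do with the friction parameter of FISTA.

\begin{theorem}\label{thm:fixed}
Let $q>0$ and $(\forall k\in\NN)$ $\theta_k:=q/(k+q)$. Then
\[
(\forall k\in\NN)\qquad\E\norm{x_k-\bar x}^2\le2\Big(\frac{q\tau+1}{k+q}\Big)^q\norm{x_0-\bar x}^2.
\]
Consequently, if $\varepsilon\in\left]0,1\right[$ and $q=\ln(2/\varepsilon)$, then $\E\norm{x_k-\bar x}^2\le\varepsilon\norm{x_0-\bar x}^2$ for all $k\ge\mathrm{e}\big(\tau\ln(2/\varepsilon)+1\big)$.
\end{theorem}

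\begin{proof}
Since $\Delta_k\le\Delta_0$, Lemma~\ref{lem:key} and induction give $\E\Phi_k\le\Delta_0$ for all $k$. Put $k_*:=\lceil q(\tau-1)\rceil$, so that $q\tau\le k_*+q\le q\tau+1$. For $k\le k_*$ the claim follows from $\Delta_k\le\Delta_0$. For $j\ge k_*$ we have $\theta_j\le1/\tau$, and \eqref{eq:key} yields $\E\Phi_{j+1}\le(1-\theta_j)\E\Phi_j$. Thus, for $k>k_*$,
\[
\E\Delta_k\le2\Delta_0\exp\Big(-\sum_{j=k_*}^{k-1}\frac q{j+q}\Big)\le2\Delta_0\Big(\frac{k_*+q}{k+q}\Big)^q.
\]
If $k\ge\mathrm{e}(q\tau+1)$, the right-hand side is at most $2\mathrm{e}^{-q}\Delta_0$.
\end{proof}

\subsection*{Linear convergence of CAMs without a prescribed accuracy}

Next we set the forgetting rate slightly above the convergence rate observed so far, in the spirit of adaptive Chebyshev acceleration \cite{HY} and of the heuristics in \cite{LW,DNRY}. The error at a given time is estimated by the decrease that follows it, as in \cite{HS}.

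Fix an integer $m\ge2$, independently of the problem, and put $\eta:=1+1/m$ and $K:=24m^3$. Define
\[
k_0:=0,\qquad n_j:=\lfloor k_j/m^2\rfloor+1,\qquad l_j:=k_j+n_j,\qquad k_{j+1}:=l_j+mn_j.
\]
\emph{Stage} $j$ consists of the steps $k_j\le k<k_{j+1}$. Its first $n_j$ steps serve to measure the error. We use
\begin{equation}\label{eq:rule}
\theta_k:=\begin{cases}1,&k\in\{k_j,l_j\},\\0,&k_j<k<l_j,\\ \vartheta_j,&l_j<k<k_{j+1},\end{cases}
\qquad
\vartheta_j:=\min\Big\{1,\ \frac{\eta^2}{k_j}\Big(K+\ln\frac{\Delta_0-\Delta_{l_j}}{\Delta_{k_j}-\Delta_{l_j}}\Big)\Big\},
\end{equation}
with $\vartheta_j:=1$ if a denominator vanishes. By Proposition~\ref{prop:basic}(ii), $\vartheta_j$ is obtained from two running sums of squared step lengths.

\begin{theorem}\label{thm:anytime}
For the CAM with the rates \eqref{eq:rule}, there is a random variable $\xi\ge1$ with $\E\xi\le(1+1/m)^8$ such that
\[
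(\forall k\in\NN)\qquad\norm{x_k-\bar x}^2\le\exp\Big(24m^3-\frac k{\xi\tau}\Big)\norm{x_0-\bar x}^2.
\]
Consequently, for every $\varepsilon\in\left]0,1\right[$, the first index $N_\varepsilon$ with $\Delta_{N_\varepsilon}\le\varepsilon\Delta_0$ satisfies
\[
\E N_\varepsilon\le(1+1/m)^8\,\tau\big(\ln(1/\varepsilon)+24m^3\big)+1.
\]
\end{theorem}

\begin{proof}
Assume that $\Delta_0>0$. We first note that
\begin{equation}\label{eq:growth}
\eta k_j\le k_{j+1}\le\eta^2\max\{k_j,m^3\}.
\end{equation}
The left inequality follows from $n_j\ge k_j/m^2$. For the right one, let $t$ be the maximum. Then $n_j\le\eta t/m^2$, so $k_{j+1}\le(1+\eta^2/m)t\le\eta^2t$ because $m\ge2$.

The variables $\Lambda_j:=K+\ln(\Delta_0/\Delta_{k_j})\in[K,\infty]$ are nondecreasing in $j$. Call stage $j$ \emph{late} if $k_j\ge\eta^3\tau\Lambda_j$; this event belongs to $\FF_{k_j}$. Say that stage $j$ \emph{fails} if it is late and $\Lambda_{j+1}/k_{j+1}<\Lambda_j/k_j$. Let $F_j$ be the number of failures before stage $j$, and let $F:=\sup_jF_j$.

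\emph{Step 1: given $\FF_{k_j}$, a late stage fails with probability at most $3m^2/\Lambda_j$.}
Let $G:=\{\Delta_{l_j}\le\Delta_{k_j}/2\}\in\FF_{l_j}$. By Corollary~\ref{cor:segment}(ii) and Markov's inequality, the complement of $G$ has conditional probability at most $2\tau/n_j\le2m^2\tau/k_j\le2m^2/\Lambda_j$. On $G$,
\[
\frac{\Delta_0}{\Delta_{k_j}}\le\frac{\Delta_0-\Delta_{l_j}}{\Delta_{k_j}-\Delta_{l_j}}\le\frac{2\Delta_0}{\Delta_{k_j}}.
\]
Since $\ln2\le\Lambda_j/m$, it follows that $\eta^2\Lambda_j/k_j\le\vartheta_j\le\eta^3\Lambda_j/k_j\le1/\tau$ on $G$. Put $\beta:=\Lambda_j(k_{j+1}-k_j)/k_j\ge\Lambda_j/m$. As $mn_j=(k_{j+1}-k_j)/\eta$, we have $\vartheta_jmn_j\ge\eta\beta$, and Corollary~\ref{cor:segment}(i) gives
\[
\E_{l_j}\Delta_{k_{j+1}}\le2\mathrm{e}^{-\eta\beta}\Delta_{k_j}\qquad\text{on }G.
\]
Failure means that $\Delta_{k_{j+1}}>\mathrm{e}^{-\beta}\Delta_{k_j}$. On $G$, its probability given $\FF_{l_j}$ is therefore at most $2\mathrm{e}^{-\beta/m}\le2\mathrm{e}^{-\Lambda_j/m^2}\le m^2/\Lambda_j$.

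\emph{Step 2: $\E\eta^{2F}\le\eta$.}
Put $c_j:=24m^2/\Lambda_j\le1/m$ and $Y_j:=\eta^{2F_j}(1+c_j)$. If stage $j$ is not late, then $Y_{j+1}\le Y_j$. If it is late and does not fail, then $c_{j+1}\le c_j/\eta$ by \eqref{eq:growth}. If it fails, then $Y_{j+1}\le\eta^{2F_j+3}$. For a late stage, Step~1 thus gives
\[
\eta^{-2F_j}\,\E_{k_j}Y_{j+1}\le1+\frac{c_j}\eta+(\eta^3-1)\frac{c_j}8\le1+c_j,
\]
where we used $(\eta^3-1)/8\le5/(8m)\le1/(m+1)=1-1/\eta$. Hence $\E\eta^{2F_j}\le\E Y_j\le Y_0=\eta$, and monotone convergence applies.

\emph{Step 3: conclusion.}
We claim that $k_j\le\eta^{5+2F_j}\tau\Lambda_j$ for all $j$. This is clear for $j=0$; assume it for $j$, and note that $m^3\le\tau\Lambda_j$. If stage $j$ is not late, then \eqref{eq:growth} gives $k_{j+1}\le\eta^5\tau\Lambda_j$. If it is late and does not fail, then $k_{j+1}/\Lambda_{j+1}\le k_j/\Lambda_j$. If it fails, then $k_{j+1}\le\eta^2k_j$ and $F_{j+1}=F_j+1$. In each case the claim holds for $j+1$.

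Set $\xi:=\eta^{7+2F}$, so that $\E\xi\le\eta^8$. For $k_j\le k<k_{j+1}$, the claim and \eqref{eq:growth} give
\[
k\le\xi\tau\Lambda_j\le\xi\tau\big(K+\ln(\Delta_0/\Delta_k)\big).
\]
This is the first assertion. It implies $N_\varepsilon\le\xi\tau(K+\ln(1/\varepsilon))+1$, and hence the second.
\end{proof}

\subsection*{Examples}

Theorems~\ref{thm:fixed} and~\ref{thm:anytime} apply to every sketch-and-project method covered by \cite{GHRS}, including block Kaczmarz, block coordinate descent and symmetric matrix inversion. Only inner products with $g_k$ have to be evaluated, since the Gram matrix of $p_{k+1},s_{k+1}$ is obtained from that of $p_k,s_k,g_k$. In the next two examples $Q$ is not a projector.

\begin{example}[Kaczmarz method]\label{ex:kaczmarz}
Let $U$ be the solution set of a consistent system whose matrix $A$ has nonzero rows $a_1,\ldots,a_N$ and least nonzero singular value $\sigma_1$. Put $\Sigma:=\sum_i\norm{a_i}$ and $\pi_i:=\norm{a_i}/\Sigma$, and let $Q=\pi_ia_ia_i^\intercal/\norm{a_i}^2$ with probability $\pi_i$. A query reads one equation. We have $M=A^\intercal A/\Sigma^2$ and, when row $i$ is drawn,
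\[
\norm{Qy}_*^2=\omega_i\frac{\innp{Qy,y}^2}{\norm{Qy}^2},\qquad\text{where}\quad\omega_i:=a_i^\intercal(A^\intercal A)^\dagger a_i\le1.
\]
Hence $\tau\le\sqrt{\max_i\omega_i}\,\Sigma/\sigma_1$. The CAM therefore attains the rate $\Sigma/\sigma_1$ of \cite{AQRY} without knowing $\sigma_1$, and it profits from small leverage scores $\omega_i$ without computing them.
\end{example}

\begin{example}[noiseless least squares]
Let $a$ be a random vector with $\E\norm a^4<\infty$ and $M=\E[aa^\intercal]\succ0$, and suppose that we observe independent copies of $(a,\innp{a,\bar x})$. As in \cite{JKKNS}, let $\kappa$ and $\tilde\kappa$ satisfy $\E[\norm a^2aa^\intercal]\preceq\kappa\mu M$ and $\E[\norm a_*^2aa^\intercal]\preceq\tilde\kappa M$. Let $Q$ be the average of $b$ independent copies of $aa^\intercal$. Expanding $\E Q^2$ and $\E[QM^\dagger Q]$, we obtain from Lemma~\ref{lem:const}(ii) that
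\[
\tau\le\frac1b\sqrt{\big(\kappa+(b-1)\norm M/\mu\big)\big(\tilde\kappa+b-1\big)}.
\]
For $b=1$ this is the rate $\sqrt{\kappa\tilde\kappa}$ of \cite{JKKNS}, now reached with no step size.
\end{example}

\section{Linear convergence in the presence of small eigenvalues}\label{sec:outliers}

This section concerns the projector case, and
\[
\boxed{\mu_1\le\mu_2\le\cdots\text{ are the nonzero eigenvalues of $M$, repeated by multiplicity.}}
\]
A few small eigenvalues delay the conjugate gradient method only by logarithmic factors \cite{AL}. We obtain a bound of the same shape for random projections. The first lemma says that a short run of the CAM gains an amount comparable to the part of the error carried by the large eigenvalues.

\begin{lemma}\label{lem:epoch}
Let $\lambda>0$ and $n\ge4\nu+6\sqrt{\nu/\lambda}$, and run the CAM with $\theta_k\equiv0$. Then, with probability at least $1/2$,
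\[
\norm{x_0-x_n}^2\ge t:=\tfrac12\innp{M(M+\lambda\Id)^{-1}y_0,y_0}.
\]
\end{lemma}

\begin{proof}
Assume that $t>0$. Here $p_k=x_0-x_k$ and $s_k=\sum_{i<k}g_i$, so Proposition~\ref{prop:basic} gives
\begin{equation}\label{eq:sphere}
\norm{y_0-y_k}^2=\Delta_0-\Delta_k\ge\sum_{i<k}\norm{g_i}^2.
\end{equation}
Let $u$ minimize $\innp{Mu,u}$ over the ball $B:=\{y\mid\norm{y-y_0}^2\le t\}$, and put $\rho:=\innp{Mu,u}$. By optimality, $\innp{Mu,y}\ge\rho$ for all $y\in B$. Diagonalizing $M$, we also find that
\[
2t=\min_{y\in\HH}\big(\norm{y-y_0}^2+\innp{My,y}/\lambda\big)\le t+\rho/\lambda,
\]
so $\rho\ge\lambda t>0$.

Let $T$ be the smaller of $n$ and the first $k$ with $\norm{y_0-y_k}^2\ge t$. This is a stopping time, $T\ge1$, and $y_k\in B$ for $k<T$. Let $\alpha>0$. Since $s_k\perp y_k$ and $\E_k\norm{g_k}_*^2\le\nu\E_k\norm{g_k}^2$, on $\{k<T\}$ we have
\[
\E_k\norm{Mu-\alpha s_{k+1}}_*^2\le\norm{Mu-\alpha s_k}_*^2-2\alpha\rho+\alpha^2\nu\,\E_k\norm{g_k}^2.
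\]
Sum over $k<T$ and take expectations. With $\Gamma:=\E\sum_{k<T}\norm{g_k}^2$, we get $0\le\rho-2\alpha\rho\,\E T+\alpha^2\nu\Gamma$ for all $\alpha>0$. Therefore $\rho(\E T)^2\le\nu\Gamma$.

To bound $\Gamma$, note that $\sum_{k<T-1}\norm{g_k}^2\le t$ by \eqref{eq:sphere}, while the last term satisfies
\[
\norm{g_{T-1}}^2\le2\norm{y_{T-1}-u}^2+2\norm{Q_{T-1}u}^2\le8t+2\sum_{k<T}\norm{Q_ku}^2.
\]
As $\E_k\norm{Q_ku}^2=\rho$, this gives $\Gamma\le9t+2\rho\,\E T$. Hence $(\E T)^2\le9\nu/\lambda+2\nu\,\E T$, and so $\E T\le2\nu+3\sqrt{\nu/\lambda}\le n/2$. By Markov's inequality, $T<n$ with probability at least $1/2$. In that case \eqref{eq:sphere} yields $\norm{y_0-y_n}^2\ge\norm{y_0-y_T}^2\ge t$.
\end{proof}

\begin{definition}
The \emph{two-level CAM} with inner length $n$ starts from $w_0:=x_0$. At outer step $j$, it runs a new CAM with $\theta_k\equiv0$ from $w_j$ for $n$ steps, calls the result $\widetilde w_j$, and sets
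\[
w_{j+1}:=\mathcal C\big(w_j,\ \spn\{w_i-w_{i+1}\mid i<j\},\ w_j-\widetilde w_j\big).
\]
\end{definition}

By Proposition~\ref{prop:basic}(i), $\widetilde w_j-\bar x\perp w_j-\widetilde w_j$. So the number $r$ needed for the outer step is $\norm{w_j-\widetilde w_j}^2$, and no further query is made. Induction with Lemma~\ref{lem:step} shows that $w_j-\bar x\in\ran M$ and that
\begin{equation}\label{eq:outer}
(\forall i\le j)\quad w_j-\bar x\perp w_i-w_j,\qquad\quad
\norm{w_j-\bar x}^2-\norm{w_{j+1}-\bar x}^2\ge\norm{w_j-\widetilde w_j}^2.
\end{equation}
The outer steps are mutually orthogonal, so step $j$ costs $O(j+1)$ vector operations in addition to its inner run.

\begin{theorem}\label{thm:outliers}
Let $0\le\ell<\operatorname{rank}M$ and $q\ge1$ be integers, and set $\chi:=\mu_{\ell+1}/\mu_1$.
\begin{enumerate}
\item If $n\ge4\nu+6\sqrt{\nu/\mu_{\ell+1}}$, then
\[
\E\norm{w_q-\bar x}^2\le(5\chi)^{4\ell+2}\,\mathrm{e}^{-q/66}\,\norm{x_0-\bar x}^2.
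\]
\item Run the two-level CAM with $n=1,2,4,\ldots$ for $q$ outer steps each, starting every run where the previous one ended. If $\varepsilon\in\left]0,1\right[$ and $q\ge66\big((4\ell+2)\ln(5\chi)+\ln(1/\varepsilon)\big)$, then the mean squared error is at most $\varepsilon\norm{x_0-\bar x}^2$ after at most
\[
24\,q\,\big(\nu+\sqrt{\nu/\mu_{\ell+1}}\,\big)
\]
projections. This procedure stores $q+O(1)$ vectors, and its only input is $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $S$ be spanned by orthonormal eigenvectors for $\mu_1,\ldots,\mu_\ell$, and put $\lambda:=\mu_{\ell+1}$. Then
\begin{equation}\label{eq:filter}
(\forall y\in\ran M)\qquad\tfrac12\innp{M(M+\lambda\Id)^{-1}y,y}\ge\tfrac14\max\big\{\norm{\Pro_{S^\perp}y}^2,\ \norm y^2/\chi\big\}.
\end{equation}
Call an outer step \emph{good} if its inner run satisfies the conclusion of Lemma~\ref{lem:epoch}. Let $j_0<\cdots<j_{J-1}$ be the good steps among $0,\ldots,q-1$, and put $j_J:=q$. By \eqref{eq:outer} and \eqref{eq:filter}, the vectors $w_{j_0}-\bar x,\ldots,w_{j_J}-\bar x$ satisfy the hypotheses of Lemma~\ref{lem:increments}. Hence
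\[
\norm{w_q-\bar x}^2\le(5\chi)^{4\ell+2}(32/33)^J\norm{x_0-\bar x}^2.
\]
Given the past, each step is good with probability at least $1/2$. Thus $\E(32/33)^J\le(65/66)^q\le\mathrm{e}^{-q/66}$.

(ii): Put $n_*:=4\nu+6\sqrt{\nu/\mu_{\ell+1}}$, which exceeds $1$ by Fact~\ref{fact:tuned}. The error never increases, so it suffices to apply (i) to the first run with $n\ge n_*$. That run has $n<2n_*$, and it ends after fewer than $4qn_*$ projections in total.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The term $\nu$ cannot be dropped. Draw the two coordinate axes of $\RR^2$ with probabilities $\mu$ and $1-\mu$, where $\mu\le1/2$. Then $\nu=1/\mu$ and $\mu_2\ge1/2$, while the rare axis first appears after $\nu$ draws on average.
\item Let $A\in\RR^{N\times N}$ be invertible with unit rows and singular values $\sigma_1\le\cdots\le\sigma_N$, and draw the rows uniformly. Then $\mu_i=\sigma_i^2/N$ and $\nu=N$. Up to logarithms, Theorem~\ref{thm:outliers} reads as many rows as $(\ell+1)(1+1/\sigma_{\ell+1})$ passes over $A$. The corresponding Krylov bound is $(\ell+1)\sigma_N/\sigma_{\ell+1}$ passes, and $\sigma_N$ can be close to $\sqrt N$. Small outlying singular values are singled out in \cite[Section~2.4]{Simons} as a setting in which no improvement over Krylov methods was known.
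\end{enumerate}
\end{remark}

\section{Affine searches over recent iterates}\label{sec:window}

Suppose that hyperplanes containing $U$ are sampled independently, and let $b,L\ge1$ be integers. At step $k$, a \emph{window method} draws $b$ new hyperplanes, chooses by any measurable rule a vector $g_k$ in the span of their normals, and sets
\[
x_{k+1}:=\Pro_{\aff\{x_{k-L},\ldots,x_k\}+\RR g_k}\,\bar x,
\]
where negative indices are omitted. With $b$ independently sampled equations per step, this covers adaptive heavy ball momentum \cite{ZHSX}, for which $L=1$, and the affine searches of \cite{Rieger,SHX}.

Let $d:=8bL$, $0<\mu\le1/(d+1)$, $\HH:=\RR\times\RR^d$, $U:=\{0\}$ and $x_0:=(1,0)$. We sample the hyperplane with unit normal
\[
\boxed{a:=\big(\sqrt\mu\,\sigma,\ \sqrt{1-\mu}\;\zeta/\norm\zeta\big),}
\]
where $\sigma$ is a uniform sign and $\zeta$ is an independent standard Gaussian vector in $\RR^d$. For $Q=aa^\intercal$ we have $M=\operatorname{diag}\big(\mu,\frac{1-\mu}d\Id\big)$, whose least eigenvalue is indeed $\mu$. Moreover $\norm a_*^2=d+1$, so $\nu=d+1$.

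\begin{lemma}\label{lem:onerow}
For a linear subspace $V$, put $\psi(V):=\norm{\Pro_Vx_0}^2+d\mu$. If $\dim V\le d/2-2$, then $\E\,\psi(V+\RR a)\le(1+2/d)\psi(V)$.
\end{lemma}

\begin{proof}
Let $V'\subseteq\RR^d$ be the set of second components of the elements of $V$, and let $j:=\dim V'$. With $\beta:=\norm{\Pro_Vx_0}^2$, we have $\Pro_Vx_0=(\beta,f)$, where $f\in V'$ and $\norm f^2\le\beta\le1$. Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in V'$ and $\zeta''\perp V'$. Since $V\subseteq\RR\times V'$,
\[
\psi(V+\RR a)-\psi(V)=\frac{\innp{a,x_0-\Pro_Vx_0}^2}{\norm{a-\Pro_Va}^2}
\le\frac{\big(\sqrt\mu\,(1-\beta)\sigma\norm\zeta-\sqrt{1-\mu}\,\innp{\zeta',f}\big)^2}{(1-\mu)\norm{\zeta''}^2}.
\]
The variables $\sigma,\zeta',\zeta''$ are independent, and $\E\norm{\zeta''}^{-2}=1/(d-j-2)$. The mean of the right-hand side is therefore at most
\[
\frac1{d-j-2}\Big(\frac{(d-2)\mu}{1-\mu}+\beta\Big)\le\frac2d\,(d\mu+\beta).\qedhere
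\]
\end{proof}

\begin{theorem}\label{thm:window}
On the problem above, every window method satisfies
\[
(\forall k\in\NN)\qquad\E\norm{x_k}^2\ge1-32\mu bk.
\]
Consequently, it needs at least $1/(64\mu)$ hyperplanes to halve the mean squared error, whereas $\tau=\sqrt{(8bL+1)/\mu}$.
\end{theorem}

\begin{proof}
Put $u_k:=x_k-x_{k+1}$, $W_k:=\spn\{u_{k-L},\ldots,u_{k-1}\}$ and $\alpha_k:=\norm{\Pro_{\RR u_k}x_0}^2$. Let $Z_k$ be the span of the normals drawn at step $k$. We have $x_{k+1}\perp W_k+\RR g_k\supseteq W_{k+1}$. Hence $u_k\perp W_k$, $u_k\in W_k+Z_k$ and $\norm{u_k}^2=\norm{x_k}^2-\norm{x_{k+1}}^2$. In particular, the vectors spanning $W_k$ are mutually orthogonal, and
\[
\psi(W_k)=d\mu+\sum_{k-L\le j<k}\alpha_j,\qquad\alpha_k\le\psi(W_k+Z_k)-\psi(W_k).
\]
Since $L+b-1\le d/2-2$, we may apply Lemma~\ref{lem:onerow} to the $b$ normals in turn. As $(1+2/d)^b-1\le4b/d$, we obtain
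\[
\E\alpha_k\le\frac{4b}d\,\E\psi(W_k)=4b\mu+\frac1{2L}\sum_{k-L\le j<k}\E\alpha_j.
\]
By induction, $\E\alpha_k\le8b\mu$ for all $k$. Finally, by Cauchy--Schwarz,
\[
\tfrac12\big(1-\norm{x_k}^2\big)\le\innp{x_0,x_0-x_k}=\sum_{j<k}\innp{x_0,u_j}\le\Big(\sum_{j<k}\alpha_j\Big)^{1/2}\big(1-\norm{x_k}^2\big)^{1/2}.
\]
Thus $1-\norm{x_k}^2\le4\sum_{j<k}\alpha_j$, and we take expectations.
\end{proof}

On the same problem, Theorem~\ref{thm:fixed} halves the mean squared error with $O(\sqrt{d/\mu})$ hyperplanes, and Theorem~\ref{thm:outliers} with $\ell=1$ does so with $O(d\ln(1/\mu))$.

\section{Conclusion and future work}

Randomized projection methods can be accelerated without spectral information. Two running averages and one circumcenter per projection give the tuned complexity within a factor $\mathrm{e}$ in mean square. For the expected number of steps, they give its leading term within any factor above one. A second level of circumcenters handles small eigenvalues as conjugate gradients do, while a fixed window of recent iterates gives no acceleration in the worst case.

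In \cite{BOW21}, the circumcenter is compared with deterministic operators that contract the error at every step. Here the rival is random, depends on unknown constants, and contracts only the potential of \cite{GHRS}. In \cite{Nem,NZ}, orthogonality to two accumulated directions comes from minimizing the objective over a subspace. Here the circumcenter provides it exactly, from the sampled equations alone. The outer step of Section~\ref{sec:outliers} is the affine search of \cite{Rieger}; its analysis through Lemmas~\ref{lem:increments} and~\ref{lem:epoch} appears to be new.

Our results require a consistent problem and exact arithmetic; rounding errors in the tuned method are studied in \cite{DENX}. The constants in Theorems~\ref{thm:anytime} and~\ref{thm:outliers} are large, and we have not tried to optimize them. Also, Theorem~\ref{thm:anytime} gives a pathwise linear rate rather than one in mean square. This leaves a question: \emph{is there a method with a fixed number of stored vectors and no input at all for which $\E\Delta_k\le C\mathrm{e}^{-ck/\tau}\Delta_0$ holds for every $k$, with absolute constants $C,c>0$?}

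\end{document}
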